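\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,enumerate}

\newcommand{\fG}{\mathsf G}
\newcommand{\fS}{\mathsf S}
\newcommand{\fU}{\mathsf U}
\newcommand{\tG}{\widetilde G}
\newcommand{\tT}{\widetilde T}
\newcommand{\tS}{\widetilde S}
\newcommand{\tV}{\widetilde V}
\newcommand{\tPi}{\widetilde\Pi}
\newcommand{\tfG}{\widetilde{\mathsf G}}
\newcommand{\tfS}{\widetilde{\mathsf S}}
\newcommand{\bF}{\breve F}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathcal R}
\newcommand{\OK}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\BC}{BC}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jord}{Jord}

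\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{hyp}[thm]{Hypothesis}
\numberwithin{equation}{section}

\title[Depth-zero base change for Galois extensions]{Depth-zero base change for Galois extensions and for ramified unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adler and Lansky conjectured that tame cyclic base change of depth-zero $L$-packets is compatible with a lifting of Lusztig series, and proved this for ramified $U(2,1)$. We extend their lifting to wildly ramified extensions. We then prove the compatibility for every Galois extension and every connected reductive group that admits cyclic base change, and show that it fails for non-Galois extensions. For ramified unitary groups of any rank, in any residual characteristic, we need no hypothesis, and we determine exactly which members of the lifted series are forced to occur in tempered base change.
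\end{abstract}

\maketitle

\section{Introduction}

Let $E/F$ be a finite Galois extension of $p$-adic fields and $G$ a connected reductive $F$-group. Base change is the operation on $L$-packets, conjectural in general, that corresponds to restricting Langlands parameters from $W_F$ to $W_E$. When $E/F$ is cyclic, it should be characterized by Shintani's identity between characters and twisted characters. Neither description says directly what happens to the types that a representation contains. We study this question in depth zero.

Some notation is needed. Let $k$ be the residue field of $F$ and $q$ its order. A point $x$ of the building of $G(F)$ determines parahoric subgroups $G_x\subset G(F)$ and $\tG_x\subset G(E)$. Their reductive quotients are the groups of $k$-points of connected reductive groups $\fG_x$ and $\tfG_x$. When $E/F$ is tame, Adler and Lansky \cite{AL10,AL14} attach to each irreducible representation $\sigma$ of $\fG_x(k)$ a rational Lusztig series $\ell(\sigma)$ of $\tfG_x(k)$.

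\begin{conj}[Adler--Lansky \cite{AL10}]\label{conj}
Let $E/F$ be cyclic and tamely ramified, and assume that base change exists. If a member of a depth-zero $L$-packet $\Pi$ contains $(G_x,\sigma)$ with $\sigma$ cuspidal, then a member of $\BC_{E/F}(\Pi)$ contains $(\tG_x,\tilde\sigma)$ for some $\tilde\sigma\in\ell(\sigma)$.
\end{conj}

The main theorem of \cite{AL10} establishes this when $G$ is the group $U(2,1)$ attached to a ramified quadratic extension $E/F$, $p$ is odd, $q>3$ and $q\ne7$, assuming that certain endoscopic transfers preserve depth zero. The unramified group $U(2,1)$ is treated in \cite{AL05}.

For wild $E/F$, the group $\fG_x$ need not be the identity component of the group of Galois-fixed points in $\tfG_x$. We show in Proposition~\ref{prop:lift} that $\ell$ can be defined all the same. Like the conjecture, our first theorem presupposes that base change exists. We take this to mean the following. (Shintani lifts are defined in \S\ref{sub:shintani}.)

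\begin{hyp}\label{hyp}
For each finite extension $K/F$ we are given a set of finite-length representations of $G(K)$, called packets. For each cyclic $L/K$ we are given a map $\BC_{L/K}$ on packets. These satisfy:
\begin{enumerate}[(a)]
\item $\BC_{L/K}(\Pi)$ is a Shintani lift of $\Pi$;
\item $\BC_{LK'/K'}\circ\BC_{K'/K}=\BC_{LK'/L}\circ\BC_{L/K}$ whenever $K'/K$ is unramified of degree prime to $[L:K]$;
\item the lengths of the packets are bounded, and in each packet either all constituents or none have depth zero.
\end{enumerate}
\end{hyp}

This is what the local Langlands conjectures predict (compare \cite{Kal}), when the packet of a tempered parameter is the direct sum of its members, taken with the multiplicities that make it stable. For a non-tempered parameter one uses the standard modules instead; by \S\ref{sub:parahoric}, this does not affect the conclusion below. The hypothesis holds for $\GL(n)$ by \cite{AC}. Local Galois groups are solvable, so for any Galois $E/F$ we may define $\BC_{E/F}$ by composing along a tower of cyclic extensions.

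\begin{thm}\label{thm:main}
Let $G$ be a connected reductive $F$-group satisfying Hypothesis~\ref{hyp}, and let $E/F$ be any finite Galois extension. If a packet $\Pi$ contains $(G_x,\sigma)$ with $\sigma$ irreducible, then $\BC_{E/F}(\Pi)$ contains $(\tG_x,\tilde\sigma)$ for some $\tilde\sigma\in\ell(\sigma)$.
\end{thm}

There is no condition on $p$ or $q$, the group may be wildly ramified and need not be quasisplit, and $\sigma$ need not be cuspidal. The word ``Galois'' cannot be removed, even for tame extensions (Proposition~\ref{prop:counter}).

When $q$ is large, one character identity is enough.

\begin{thm}\label{thm:large}
There is a constant $C$, depending only on the based root datum of $G$ and the image of $\Gal(\overline F/F)$ in its automorphism group, with the following property. Let $E/F$ be cyclic with ramification index $e$. Let $\Pi$ be a depth-zero representation of $G(F)$ of finite length, and $\tPi$ a Shintani lift of $\Pi$. Suppose that
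$$q>Ce\,(\len\Pi+\len\tPi).$$
If $\Pi$ contains $(G_x,\sigma)$, then $\tPi$ contains $(\tG_x,\tilde\sigma)$ for some $\tilde\sigma\in\ell(\sigma)$.
\end{thm}

We do not know how to remove the bound on $q$ in Theorem~\ref{thm:large} for general $G$ without the auxiliary unramified lifts that Hypothesis~\ref{hyp} supplies.

For the unitary groups of \cite{AL10}, and their analogues in every rank, the endoscopic classification lets us dispense with both the hypothesis and the bound. It also lets us locate $\tilde\sigma$ inside the series. If $\sigma$ is cuspidal and $x$ is in general position in its facet, then the members of $\ell(\sigma)$ are indexed by pairs $(\mu',\mu'')$ of partition-valued functions. In \S\ref{sub:quotients} we define an explicit partition-valued function $\lambda_\sigma$. Write $\trianglerighteq$ for the dominance order and $c^\lambda_{\mu\nu}$ for Littlewood--Richardson coefficients, both extended to functions pointwise.

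\begin{thm}\label{thm:unitary}
Let $E/F$ be a ramified quadratic extension, where $p=2$ is allowed, and let $G$ be the unitary group of any Hermitian space over $E$.
\begin{enumerate}[(i)]
\item If an irreducible representation $\pi$ contains $(G_x,\sigma)$, then $\BC(\pi)$ contains $(\tG_x,\tilde\sigma)$ for some $\tilde\sigma\in\ell(\sigma)$.
\end{enumerate}
Now let $\sigma$ be cuspidal, let $x$ be in general position, and let $\tilde\sigma\in\ell(\sigma)$ have index $(\mu',\mu'')$.
\begin{enumerate}[(i)]
\setcounter{enumi}{1}
\item If $c^{\lambda_\sigma}_{\mu'\mu''}\ne0$, then $\BC(\pi)$ contains $(\tG_x,\tilde\sigma)$ for every irreducible $\pi$ containing $(G_x,\sigma)$. At least one such $\tilde\sigma$ exists.
\item $\BC(\pi)$ contains $(\tG_x,\tilde\sigma)$ for every irreducible tempered $\pi$ containing $(G_x,\sigma)$ if and only if $\mu'+\mu''\trianglerighteq\lambda_\sigma$.
\end{enumerate}
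\end{thm}

The closest earlier work on this last theorem is that of Lust and Stevens \cite{LS}. For odd $p$, they compute the parameters of depth-zero supercuspidal representations of classical groups up to unramified twists. In that case Proposition~\ref{prop:sc} is theirs, and (i) follows quickly from it. Our proof of that proposition adapts their method, and a formula of Blondel \cite{Bl}, to all $p$.

For general groups, Cotner \cite{Co} computes the Fargues--Scholze parameters of non-singular depth-zero supercuspidal representations. Cotner and Feng \cite{CF} compute inertial parameters of all supercuspidal representations of tame groups when $p$ does not divide the order of the Weyl group. Such information does not by itself produce a type at a prescribed point: in Proposition~\ref{prop:counter} the inertial parameters match, but the type is missing.

Our proofs borrow several ideas. Recovering Deligne--Lusztig data from character values at very regular elements goes back to Henniart \cite{He} and was developed by Chan and Oi \cite{CO}. Enlarging the residue field by means of the Glauberman correspondence is a device of \cite{Co,CF}. The unramified step is a coprime version of Kottwitz's argument in \cite{Ko}.

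We proceed as follows. Notation is fixed in \S\ref{sec:notation}. In \S\ref{sec:liftings} we define Shintani lifts and the lifting $\ell$. In \S\ref{sec:vreg} we compare characters at very regular elements. In \S\ref{sec:unitary} we describe base change for depth-zero representations of ramified unitary groups. The three theorems and the counterexample are proved in \S\ref{sec:compat}.

\section{Notation and general facts}\label{sec:notation}

The field $F$ is a finite extension of $\mathbb Q_p$, and $\bF$ is the completion of its maximal unramified extension. We write $\Phi$ and $W$ for the absolute root system and Weyl group of $G$. Representations are smooth, complex and of finite length, and $\Theta_\Pi$ is the character of $\Pi$. The building $\B(G,F)$ is the reduced one. For Bruhat--Tits theory we refer to \cite{Ti,KP}.

\subsection{Finite groups}\label{sub:finite}
Let $\fS$ be a maximal $k$-torus of a connected reductive $k$-group $\fG$, and $\chi$ a character of $\fS(k)$. Let $R_\fS\chi$ be the Deligne--Lusztig character, and $\E(\fS,\chi)$ the rational series containing its constituents. We use the following facts \cite{DL,Bo}.
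\begin{itemize}
\item The rational series partition the irreducible representations of $\fG(k)$, compatibly with Harish-Chandra induction.
\item The $\chi$-part of each cohomology group that enters the definition of $R_\fS\chi$ has its constituents in $\E(\fS,\chi)$.
\item For fixed $\fS$, the number of $\chi$ giving one series is at most the order of the Weyl group.
\item The regular character is a linear combination of the sums $\sum_\chi R_\fS\chi$, as $\fS$ varies.
\end{itemize}

Fix one torus $\fS_0$, with Weyl group $W_0$ and Frobenius $\mathrm{Fr}$. Conjugacy classes of pairs $(\fS,\chi)$ correspond to $W_0$-conjugacy classes of pairs $(w\mathrm{Fr},s)$, where $w\in W_0$ and $s\in X^*(\fS_0)\otimes(\mathbb Q/\Z)_{p'}$ is fixed by $w\mathrm{Fr}$. Let $W^\circ(s)$ be the group generated by the reflections $w_a$ in the roots $a$ with $\langle s,a^\vee\rangle=0$. Two pairs give the same rational series if and only if they are related by conjugation and by moving $w$ within $W^\circ(s)w$.

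\subsection{Parahoric restriction}\label{sub:parahoric}
Let $G_{x+}$ be the pro-unipotent radical of $G_x$, so that $G_x/G_{x+}=\fG_x(k)$. Put $\Pi^{x+}=\Pi^{G_{x+}}$. We say that $\Pi$ \emph{contains} $(G_x,\sigma)$ if $\sigma$ occurs in $\Pi^{x+}$. We say that $\Pi$ has \emph{depth zero} if each of its constituents contains some such pair. If $x$ lies in the closure of the facet of $y$, then $\fG_y$ is a Levi subgroup of $\fG_x$, and $\Pi^{y+}$ is the Harish-Chandra restriction of $\Pi^{x+}$.

For cuspidal $\sigma$, the pair $(G_x,\sigma)$ is a type \cite{MP,Mo99}. The irreducible representations containing it are the subquotients of the parabolic inductions of supercuspidal representations containing $(M_x,\sigma)$, where $M$ is the Levi subgroup attached to $x$. Consequently, for irreducible $\pi$ and any $x$, the set of rational series that meet $\pi^{x+}$ depends only on the supercuspidal support of $\pi$.

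\begin{lem}\label{lem:length}
There is a constant $c_0$, depending only on the data named in Theorem~\ref{thm:large}, such that $\len\pi^{x+}\le c_0$ for every finite $K/F$, every $x\in\B(G,K)$ and every irreducible representation $\pi$ of $G(K)$.
\end{lem}

\begin{proof}
We may assume that $\pi$ is a subquotient of $\ind_P^G\rho$, where $\rho$ is a depth-zero supercuspidal representation of a Levi factor $M$ of $P$. By \cite{MP}, $\rho$ is compactly induced from an irreducible representation $\tau$ of the normalizer $N$ of a maximal parahoric subgroup $M_y$. Each nonzero space $\rho^{z+}$ is a conjugate of $\tau|_{M_y}$.

The restriction $\tau|_{M_y}$ is a sum of at most $[N:A(K)M_y]$ cuspidal representations, where $A$ is the maximal split central torus of $M$. The Kottwitz map embeds $N/M_y$ in $(\pi_1(M)_I)^{\mathrm{Fr}}$, where $I$ is the inertia group. So this index is at most the order of the finite cokernel of $X_*(A)\to(\pi_1(M)_I)^{\mathrm{Fr}}$. As $K$ and $M$ vary, only finitely many cokernels arise.

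By Mackey's formula, $(\ind_P^G\rho)^{x+}$ is a sum of at most $|W|$ Harish-Chandra inductions of spaces $\rho^{z+}$. Finally, the Harish-Chandra induction of an irreducible cuspidal representation has length at most $|W|$.
\end{proof}

\subsection{Tori}\label{sub:tori}
Call a maximal $F$-torus $T$ \emph{adapted} to $x$ if it is the centralizer of an $F$-torus $S$ that is a maximal $\bF$-split torus of $G$ and whose apartment in $\B(G,\bF)$ contains $x$. Since $G$ is quasisplit over $\bF$, no element of $\Phi$ is trivial on $S$. Any two such tori are conjugate under $G(\bF)_x$.

The reduction $\fS$ of $S$ is a maximal $k$-torus of $\fG_x$, and every maximal $k$-torus arises in this way. We identify $X^*(\fS)$ with $X^*(S)$. The roots of $\fG_x$ are then among the relative roots of $G$ over $\bF$. The groups $T_0=T(F)\cap G_x$ and $T_{0+}=T(F)\cap G_{x+}$ are the parahoric subgroup of $T(F)$ and its pro-$p$ radical, and $T_0/T_{0+}=\fS(k)$.

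\section{Liftings}\label{sec:liftings}

Let $E/F$ be Galois with group $\Gamma$, and put $\tG=R_{E/F}G$. Then $\Gamma$ acts on $\tG$ by $F$-automorphisms, and $\B(\tG,F)=\B(G,E)$. We use the canonical embedding of $\B(G,F)$ in $\B(G,E)^\Gamma$ \cite[\S2.6]{Ti}, which is equivariant and compatible with apartments and with towers of fields. Thus $\Gamma$ acts on $\tG_x$, and acts on $\tfG_x$ by $k$-automorphisms. The group $\tfG_x$ is the restriction of scalars to $k$ of the reductive quotient attached to $G_E$ and $x$. Restriction of scalars does not change Deligne--Lusztig characters or series.

\subsection{Shintani lifts}\label{sub:shintani}
Let $\Gamma$ be cyclic of order $d$. We call a representation $\tPi$ of $G(E)$ a \emph{Shintani lift} of a representation $\Pi$ of $G(F)$ if it extends to $G(E)\rtimes\Gamma$ in such a way that, for some generator $\theta$ and some $c\neq0$,
\begin{equation}\label{eq:shintani}
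\Theta_{\tPi}(\delta\theta)=c\,\Theta_\Pi(N\delta),\qquad N\delta=\delta\,\theta(\delta)\cdots\theta^{d-1}(\delta),
\end{equation}
whenever $N\delta$ is a strongly regular element of $G(F)$. This is a part of the usual identity, and the only part we need. Twisted characters, like ordinary ones, are locally integrable functions \cite{Cl}.

\subsection{Lifting rational series}
Let $T$ be adapted to $x$, and let $\tS$ be the maximal $\bF$-split subtorus of $\tT=R_{E/F}T$. Since $T$ lies in a Borel $\bF$-subgroup, so does $\tT$, and $\tT$ is adapted to $x$ in $\tG$. The norm $N=\prod_{\gamma\in\Gamma}\gamma$ maps $\tS$ to $S$, $\tT_0$ to $T_0$, and $\tT_{0+}$ to $T_{0+}$. It induces a $k$-homomorphism $N\colon\tfS\to\fS$.

\begin{prop}\label{prop:lift}
The series $\E(\tfS,\chi\circ N)$ of $\tfG_x(k)$ depends only on the series $\E(\fS,\chi)$ of $\fG_x(k)$.
\end{prop}

We denote it by $\ell(\sigma)$, or $\ell_{E/F}(\sigma)$, for $\sigma\in\E(\fS,\chi)$. For tame $E/F$ this is the lifting of \cite{AL14}. It is transitive in towers because the norm is.

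\begin{proof}
We work over $\bF$ and fix one torus $S$. Since $G(\bF)_x\subset\tG(\bF)_x$, the Weyl group of $\fG_x$ embeds in that of $\tfG_x$. In the terms of \S\ref{sub:finite}, our construction sends $(w\mathrm{Fr},s)$ to $(w\mathrm{Fr},N^*s)$, and $N^*$ is equivariant. So it suffices to show that $w_a\in W^\circ(N^*s)$ for each root $a$ of $\fG_x$ with $\langle s,a^\vee\rangle=0$.

Let $M$ be the centralizer in $G$ of $(\ker a)^\circ$. Let $\Psi$ be the set of roots of $\tfG_x$ whose restriction to $S$ is proportional to $a$. As $w_a$ fixes a hyperplane of $X_*(S)\otimes\mathbb R$ pointwise, it lies in the Weyl group of $\Psi$. It is the longest element there, because it reverses $a$.

Let $a_0\in\{a,2a\}$ be the non-multipliable relative root proportional to $a$. For $b\in\Psi$, the cocharacter $N(b^\vee)$ factors through the simply connected cover of the derived group of $M$. It is therefore a multiple of $a_0^\vee$. So we are done if $\langle s,a_0^\vee\rangle=0$. This holds if $a_0=a$. It also holds if $p=2$, since then $s$ has odd order and $a^\vee\in\{a_0^\vee,2a_0^\vee\}$.

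Suppose now that $p$ is odd and $a_0=2a$. We claim that some root in $\Psi$ restricts to $a$. If not, then $t=a_0^\vee(-1)$ centralizes the image of $M(\bF)_x$ in $\tfG_x$. The kernel of $M(\bF)_x\to\tfG_x$ is normal and topologically $p$-unipotent, so its image in the reductive quotient of $M(\bF)_x$ is trivial. Hence $t$ is central in that quotient. This contradicts $a(t)=-1$.

The relative root system of $\widetilde M$ is a sum of copies of $BC_1$ or of $A_2$. Its simple roots are those that restrict to $a$, and $\Gamma$ permutes them transitively. By the claim, they all lie in $\Psi$. So $w_a$ is the product of the reflections in a $\Gamma$-orbit $\Xi$ of orthogonal roots: the simple roots in the first case, and the highest roots in the second. For $b\in\Xi$ with stabilizer $\Gamma_b$, we have
$$N(b^\vee)=|\Gamma_b|\sum_{b'\in\Xi}b'^\vee .$$
In the first case the sum is $a^\vee$. In the second it is $a_0^\vee$, and $|\Gamma_b|$ is even, because $\Gamma_b$ interchanges the two simple roots of a factor. In both cases $N(b^\vee)\in\Z a^\vee$, so $\langle N^*s,b^\vee\rangle=0$.
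\end{proof}

\subsection{Twisted Deligne--Lusztig restriction}\label{sub:twisted}
The following is a special case of the theory of \cite{DM}; we include the short proofs. Let $\Gamma=\langle\theta\rangle$ have order $d$, and let $T$ be adapted to $x$. A cocharacter of $S$ on which no root vanishes determines Borel subgroups $\fS\fU\subset\fG_x$ and $\tfS\widetilde\fU\subset\tfG_x$ over $\bar k$. The second is $\theta$-stable. Put
$$\widetilde Y=\{y\in\tfG_x \mid y\inv\mathrm{Fr}(y)\in\widetilde\fU\}.$$
A pair $(h,t)\in\tfG_x(k)\theta^i\times\tfS(k)\theta^i$ acts on $\widetilde Y$ by $y\mapsto hyt\inv$. Let $\widetilde L(h,t)\in\Z$ be its Lefschetz number. For a representation $\tV$ of $\tfG_x(k)\rtimes\Gamma$ and $\delta\in\tfS(k)$, put
$$\R_{\tV}(\delta)=|\tfG_x(k)|\inv\sum_{h\in\tfG_x(k)\theta}\widetilde L(h,\delta\theta)\tr(h\mid\tV).$$
When $E=F$ we drop the tildes, and then $\R_V=\sum_\chi\langle V,R_\fS\chi\rangle\chi$.

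\begin{lem}\label{lem:twisted}
\begin{enumerate}[(i)]
\item We have $\R_{\tV}=\sum b(\tilde\chi)\tilde\chi$, where $b(\tilde\chi)=0$ unless $\tilde\chi$ is $\theta$-invariant and $\tV$ has a constituent in $\E(\tfS,\tilde\chi)$.
\item If no root of $\tfG_x$ is trivial on $(\delta\theta)^d$, then $\R_{\tV}(\delta)=\tr(\delta\theta\mid\tV)$.
\end{enumerate}
\end{lem}

\begin{proof}
The number $\R_{\tV}(\delta)$ is the alternating sum of the traces of $\delta\theta$ on the spaces $(H^i_c(\widetilde Y)\otimes\tV)^{\tfG_x(k)}$. Decomposing these under $\tfS(k)$ and using \S\ref{sub:finite} gives (i).

For (ii), put $t=\delta\theta$, and let subscripts $s$ and $u$ denote the $p'$-part and the $p$-part. By \cite[Thm.~3.2]{DL}, $\widetilde L(h,t)$ is the Lefschetz number of $(h_u,t_u)$ on the fixed set of $(h_s,t_s)$. If $y$ lies in this fixed set, then $y\inv\mathrm{Fr}(y)\in\widetilde\fU$ commutes with $t_s$. It therefore commutes with $t_s^d=t^d$, and so is trivial. Thus the fixed set is a subset of $\tfG_x(k)$, and $\widetilde L(h,t)$ is the number of $y\in\tfG_x(k)$ with $h=yty\inv$. Summing over $h$ gives (ii).
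\end{proof}

\section{Character values at very regular elements}\label{sec:vreg}

Keep the notation of \S\ref{sub:twisted}. Let $D$ be the set of nonzero elements of $X^*(S)$ that are restrictions of roots in $\Phi$ or of differences of two such roots. Call an element of $\fS(k)$ \emph{very regular} if no element of $D$ is trivial on it. Call $\gamma\in T_0$ very regular if its image in $\fS(k)$ is.

The prime-to-$p$ part $\gamma_s$ of such a $\gamma$ lies in $S(F)$, and its centralizer in $G$ is $T$. Indeed, no root is trivial on $\gamma_s$. Moreover, an element of $W$ that fixes $\gamma_s$ preserves the restriction to $S$ of each root. It therefore preserves a positive system, and is trivial. In particular, $\gamma$ is strongly regular.

\begin{lem}\label{lem:conj}
Let $\delta\in\tT_0$, and suppose that $N\delta$ is very regular. Then every element of $\tG_{x+}\delta\theta$ is $\tG_{x+}$-conjugate to an element of $\tT_{0+}\delta\theta$.
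\end{lem}

\begin{proof}
Let $g=\delta\theta$ and $g'\in\tG_{x+}g$. These elements of the profinite group $\tG_x\rtimes\Gamma$ have prime-to-$p$ parts $g_s$ and $g'_s$, which are congruent modulo the normal pro-$p$ subgroup $\tG_{x+}$. By the Schur--Zassenhaus theorem, we may conjugate $g'$ by $\tG_{x+}$ so that $g'_s=g_s$. Then $g'g\inv$ commutes with $g_s$, hence with $g_s^d=(N\delta)_s$. So $g'g\inv\in T(E)\cap\tG_{x+}=\tT_{0+}$.
\end{proof}

\begin{lem}\label{lem:char}
If $\Pi$ has depth zero and $\gamma\in T_0$ is very regular, then $\Theta_\Pi(\gamma)=\tr(\gamma\mid\Pi^{x+})$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the fixed set in $\B(G,F)$ of an open normal subgroup of $G_x$. It is a finite, convex, $G_x$-stable subcomplex, and such subcomplexes exhaust the building. Let $\Pi_\Sigma$ be the sum of the spaces $\Pi^{y+}$ for $y\in\Sigma$. Since $\Pi$ has depth zero, it is the union of the $\Pi_\Sigma$. By Meyer and Solleveld \cite[\S2]{MS}, the cellular chain complex of $\Sigma$ with coefficients $\Pi^{\F+}$ is a resolution of $\Pi_\Sigma$. As $\gamma$ fixes pointwise each facet that it stabilizes,
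$$\tr(\gamma\mid\Pi_\Sigma)=\sum_{\F\subset\Sigma^\gamma}(-1)^{\dim\F}\tr(\gamma\mid\Pi^{\F+}).$$

The fixed set of $\gamma$ in $\B(G,\bF)$ is the apartment of $S$. Indeed, it is convex and contains that apartment. At a point $y$ of the apartment, the only parabolic subgroups of $\fG_y$ normalized by the image $\bar\gamma$ of $\gamma$ are those containing $\fS$.

Let $\F,\F'\subset\Sigma^\gamma$, with $\F$ in the closure of $\F'$. Then $\Pi^{\F'+}$ is the space of vectors in $\Pi^{\F+}$ fixed by the unipotent radical $\mathsf N(k)$ of a parabolic subgroup containing $\fS$. Every element of $\bar\gamma\,\mathsf N(k)$ is conjugate to $\bar\gamma$, so $\gamma$ has the same trace on both spaces. The complex $\Sigma^\gamma$ is convex, so it is connected and has Euler characteristic $1$. It follows that $\tr(\gamma\mid\Pi_\Sigma)=\tr(\gamma\mid\Pi^{x+})$.

By Lemma~\ref{lem:conj} with $E=F$, the character of $\Pi_\Sigma$ takes this value on all of $\gamma G_{x+}$. For a test function supported in $\gamma G_{x+}$, the traces on $\Pi$ and on $\Pi_\Sigma$ agree once $\Sigma$ is large. The lemma follows.
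\end{proof}

\begin{prop}\label{prop:vreg}
Let $\Pi$ have depth zero, and let $\tPi$ be a Shintani lift of $\Pi$. Put $V=\Pi^{x+}$ and $\tV=\tPi^{x+}$. Then $\R_{\tV}(\delta)=c\,\R_V(N\delta)$ for every $\delta\in\tfS(k)$ such that $N\delta$ is very regular.
\end{prop}

\begin{proof}
Lift $\delta$ to $\tT_0$. The trace of $\delta\theta$ on $\tV$ is the average of $\Theta_{\tPi}$ over $\tG_{x+}\delta\theta$. By Lemma~\ref{lem:conj}, \eqref{eq:shintani} and Lemma~\ref{lem:char}, the function $\Theta_{\tPi}$ is constant on this coset, with value $c\tr(N\delta\mid V)$. Now apply Lemma~\ref{lem:twisted}(ii) on both sides.
\end{proof}

\begin{lem}\label{lem:proportion}
The proportion of $\delta\in\tfS(k)$ for which $N\delta$ is not very regular is at most $8e(|\Phi|+1)^2/(q-1)$.
\end{lem}

\begin{proof}
Since $|D|\le(|\Phi|+1)^2$, it suffices to show that for $\beta\in D$ the order $n$ of $\beta\circ N$ on $\tfS(k)$ is at least $(q-1)/8e$. The norm from an unramified extension is surjective on parahoric subgroups of tori. Hence $N(\tfS(k))$ contains all $e$th powers, and $ne\beta$ is trivial on $\fS(k)$.

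So $ne\beta=(q\tau-1)y$ for some nonzero $y\in X^*(S)$, where $\tau$ is the finite-order automorphism induced by Frobenius. The vector $y$ lies in the rational span of the relative roots over $\bF$. On this span, $\|y\|=\max_a|\langle y,a^\vee\rangle|$ is a $\tau$-invariant norm, where $a$ runs over the relative roots. We have $\|y\|\ge1$ and $\|\beta\|\le8$. Thus $8ne\ge q-1$.
\end{proof}

\section{Explicit base change for ramified unitary groups}\label{sec:unitary}

In this section $E/F$ is ramified quadratic and $G$ is the unitary group of an $n$-dimensional Hermitian space. Write $n=2m+\epsilon$ with $\epsilon\in\{0,1\}$. The letter $\varrho$ denotes an irreducible cuspidal representation of some $\GL_d(k)$. We say that a depth-zero supercuspidal representation of $\GL_d(E)$ lies \emph{above} $\varrho$ if it contains $(\GL_d(\OK_E),\varrho)$.

\subsection{Reductive quotients and their representations}\label{sub:quotients}
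For every $p$, an apartment of $G$ over $\bF$ has coordinates $x_1,\dots,x_m$ in which the affine roots are
$$\pm x_i\pm x_j+\Z,\qquad \pm2x_i+1+2\Z,\qquad\text{and, if $\epsilon=1$,}\quad\pm x_i+\Z$$
(see \cite[\S\S1.15--1.16, 4.2]{Ti}). The normalizer of the torus acts through the integral translations and the signed permutations. Frobenius acts by an element of this group, since $G$ is a pure inner form of the quasisplit group. Sorting the coordinates of $x$ by their classes $\pm x_i\bmod\Z$ gives
$$\fG_x=\prod_{j=1}^u\GL(d_j)\times\Sp(2a')\times\SO(2a''+\epsilon).$$
Here $a'$ counts the coordinates in $\frac12+\Z$, and $a''$ counts those in $\Z$. The orthogonal group need not be split. We say that $x$ is in \emph{general position} unless the last factor is the split group $\SO(2)$. Such points are dense in every facet.

By equivariance, $x$ maps to the point $(y_1,\dots,y_m,(0),-y_m,\dots,-y_1)$ of an apartment of $\GL_n$, where the differences $y_i-x_i$ lie in a single class of $\frac12\Z/\Z$. The middle entry is present when $\epsilon=1$. Hence
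$$\tfG_x=\prod_{j=1}^u\bigl(\GL(d_j)\times\GL(d_j)\bigr)\times\GL(2a'+\epsilon')\times\GL(2a''+\epsilon''),\qquad\epsilon'+\epsilon''=\epsilon .$$
On tori, $N$ is given by $(t_i)\mapsto(t_i/t_{-i})$. So $N^*$ sends $(s_i)$ to $(s_i,s_i\inv)$, with an additional entry $1$ when $\epsilon=1$.

Let $x$ be in general position, and let $\sigma=\varrho_1\otimes\dots\otimes\varrho_u\otimes\sigma'\otimes\sigma''$ be cuspidal. Let $s_1,\dots,s_{a'}$ be the coordinates of the semisimple parameter of $\sigma'$. Let $m'(\varrho)$ be the multiplicity, in the list of the $s_i^{\pm1}$, of the Frobenius orbit that parametrizes $\varrho$. Define $m''(\varrho)$ in the same way from $\sigma''$.

We need the following results of Lusztig \cite{Lu77}, \cite[Ch.~8]{Lu84}; for odd $q$ see also \cite[\S7]{LS}. The numbers $m'(\varrho)$ and $m''(\varrho)$ vanish unless $\varrho$ is self-dual. For self-dual $\varrho$, consider the Harish-Chandra induction of $\varrho\otimes\sigma'$ to $\Sp(2a'+2d)$. If it is irreducible, put $h'=0$. Otherwise it has two constituents, and we write the ratio of their degrees as $q^{dh'}$ with $h'\ge0$. Define $h''$ likewise from $\sigma''$. Then
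\begin{equation}\label{eq:lusztig}
m'(\varrho)=\lfloor h'^2/2\rfloor,\qquad m''(\varrho)=\lfloor h''^2/2\rfloor .
\end{equation}
If $d>1$, then $h',h''\in\frac12+\Z$. If $d=1$, they are integers; $h'$ is odd exactly when $\varrho=\mathbf 1$, and $h''$ is odd exactly when $\epsilon=1$.

For self-dual $\varrho$, let $\lambda_\sigma(\varrho)$ be the partition whose parts are the positive terms of the two sequences
\begin{equation}\label{eq:lambda}
h'+h''-1,\ h'+h''-3,\ \dots\qquad\text{and}\qquad|h'-h''|-1,\ |h'-h''|-3,\ \dots .
\end{equation}
For other $\varrho$, let it be empty. With $s_\pm=|h'\pm h''|/2$, its size is $\lfloor s_+^2\rfloor+\lfloor s_-^2\rfloor$. Since $s_+^2+s_-^2=(h'^2+h''^2)/2$, the parities above give
\begin{equation}\label{eq:size}
|\lambda_\sigma(\varrho)|=m'(\varrho)+m''(\varrho)+\epsilon\,[\varrho=\mathbf 1].
\end{equation}

The irreducible representations of the groups $\GL_N(k)$ correspond to functions $\mu$ from cuspidal representations to partitions. We normalize this so that generic representations have partitions with one row. Harish-Chandra restriction is then given by Littlewood--Richardson coefficients \cite{Ze}. The members of $\ell(\sigma)$ are the representations $\bigotimes_j(\varrho_j\otimes\varrho_j^\vee)\otimes\mu'\otimes\mu''$ with
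$$|\mu'(\varrho)|=m'(\varrho)+\epsilon'[\varrho=\mathbf 1],\qquad|\mu''(\varrho)|=m''(\varrho)+\epsilon''[\varrho=\mathbf 1].$$

\subsection{Jordan blocks}
For an irreducible representation $\pi$ of $G(F)$, let $\BC(\pi)$ be its stable base change to $\GL_n(E)$ \cite{Mok,KMSW}. The parameter of $\BC(\pi)$ is a multiset $\Jord(\pi)$ of pairs $(\rho,a)$. Here $\rho$ is a supercuspidal representation of some $\GL_d(E)$, $a$ is the dimension of an irreducible representation of $\mathrm{SL}_2$, and $\sum da=n$. Write $\rho^*$ for the conjugate dual of $\rho$.

We use the following parts of the classification \cite{M02,MT,M07,MR}; see also \cite{AMS}. In them, $\pi_0$ and the $\rho_j$ are supercuspidal.
\begin{enumerate}[(U1)]
\item Let $\pi$ be a subquotient of $\rho_1\times\dots\times\rho_u\rtimes\pi_0$. Then the supercuspidal support of $\BC(\pi)$ is that of $\BC(\pi_0)$ together with all the $\rho_j$ and $\rho_j^*$.
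\item In the same situation, there is an injection $\Jord(\pi_0)\to\Jord(\pi)$ of the form $(\rho,a)\mapsto(\rho,b)$ with $b\ge a$.
\item If $\rho\cong\rho^*$ and $\rho|\det|^s\rtimes\pi_0$ is reducible for a real $s\ge1$, then the $a$ with $(\rho,a)\in\Jord(\pi_0)$ are the positive terms of $2s-1,2s-3,\dots$.
\item In the situation of (U3), $\rho|\det|^{s+v-1}\times\dots\times\rho|\det|^s\rtimes\pi_0$ has a square-integrable subrepresentation. Its blocks are those of $\pi_0$, with $(\rho,2s-1)$ replaced by $(\rho,2s-1+2v)$.
\end{enumerate}
For square-integrable $\pi$, (U2) is read off from the fact that every admissible triple dominates an alternated one. In general, $\Jord(\pi)$ contains the blocks of the square-integrable representation of a smaller unitary group from which $\pi$ is built by induction.

If $\BC(\pi)$ has depth zero, let $\lambda_\pi(\varrho)$ be the partition formed by the $a$ in the blocks $(\rho,a)$ with $\rho$ above $\varrho$.

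\subsection{Supercuspidal representations}

\begin{prop}\label{prop:sc}
Let $\pi_0$ be a supercuspidal representation of a ramified unitary group $G_0$, containing a cuspidal pair $(G_{0,x_0},\sigma_0)$ with $\sigma_0=\sigma'\otimes\sigma''$. Then $\BC(\pi_0)$ has depth zero, and $\lambda_{\pi_0}=\lambda_{\sigma_0}$.
\end{prop}

\begin{proof}
Fix a self-dual $\varrho$. There are exactly two representations $\rho\cong\rho^*$ above it, and they differ by an unramified twist that is $-1$ on a uniformizer in the centre. We will show that they can be labelled $\rho_\pm$ so that $\rho_\pm|\det|^{s_\pm}\rtimes\pi_0$ is reducible. Granting this, (U3) shows that $\Jord(\pi_0)$ contains blocks above $\varrho$ with the sizes \eqref{eq:lambda}. By \eqref{eq:size}, these blocks have total dimension $2a'+2a''+\epsilon$ as $\varrho$ varies. So there are no others, and the proposition follows.

\emph{The type.} Let $G$ be the unitary group obtained by adding $d$ hyperbolic planes. Let $M=\GL_d(E)\times G_0(F)$, and let $U^\pm$ be the unipotent radicals of the two parabolic subgroups with Levi factor $M$. Write $\pi_0=\ind_{K_0}^{G_0(F)}\tau_0$, where $K_0$ is the stabilizer of the vertex $x_0$. Put $J_M=\GL_d(\OK_E)\times K_0$ and $\tau_M=\varrho\otimes\tau_0$.

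Let $\Lambda$ be the line of points $z_t=(t,\dots,t,x_0)$, and put $z=z_{1/4}$. Then $\fG_z=\GL(d)\times\fG_{0,x_0}$. The factor $\GL(d)$ is absorbed by the orthogonal factor at $z_0$, and by the symplectic factor at $z_{1/2}$. Let $J=J_MG_{z+}$, and let $\tau$ be the extension of $\tau_M$ that is trivial on $G_{z+}$.

\emph{The Hecke algebra.} The elements of $G(F)$ that normalize $M$ and $\Lambda$ act on $\Lambda$ with kernel $J_M$. They act through the infinite dihedral group $\mathcal D$ generated by the reflections in $z_0$ and $z_{1/2}$. These reflections have representatives $w_0,w_1$ in the unitary group of the hyperbolic planes. Each commutes with $G_0$ and takes $\varrho$ to $\varrho^\vee\cong\varrho$, so it normalizes $\tau_M$.

An element that intertwines a cuspidal representation of $G_z$ lies in a double coset represented by an element preserving the affine span of the facet of $z$ \cite[\S4]{Mo93}. That span is $\Lambda$. Hence the Hecke algebra $\mathcal H$ of $(J,\tau)$ has a basis consisting of one function supported on each $JwJ$, $w\in\mathcal D$.

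Let $J_i$ be the stabilizer of $z_{i/2}$, for $i=0,1$. It meets only the double cosets of $1$ and $w_i$, so $\ind_J^{J_i}\tau$ has exactly two constituents. Let $q^{f_i}\ge1$ be the ratio of their degrees. The basis element $A_i$ supported on $Jw_iJ$ has trace zero on this representation, so it can be scaled to satisfy
$$(A_i-q^{f_i})(A_i+1)=0.$$

Suppose that $w\inv z$ and $w_iz$ lie on opposite sides of $z$. Then one of the groups $J\cap U^\pm$ fixes $w\inv z$, and the other fixes $w_iz$. So the Iwahori decomposition of $J$ gives $wJw_i\subset Jww_iJ$. Since the $A_i$ are invertible, it follows that the alternating words in $A_0,A_1$ form a basis of $\mathcal H$. In particular, $A_0A_1$ and $A_1A_0$ are invertible, and are supported on the double cosets of the central elements $\varpi_E^{\pm1}$ of $\GL_d(E)$. Thus $(J,\tau)$ is a cover of $(J_M,\tau_M)$ in the sense of \cite{BK}.

\emph{The parameters.} The parahoric subgroups $G_z\subset J$ and $G_{z_{i/2}}\subset J_i$ have index at most $2$. Let $X_i$ be the Harish-Chandra induction of $\varrho\otimes\sigma_0$ to $\fG_{z_{i/2}}(k)$. It has at most two constituents.

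If $\tau$ is induced from $\varrho\otimes\sigma_0$, then $\ind_J^{J_i}\tau$ is induced from $X_i$. Otherwise $\tau$ extends $\varrho\otimes\sigma_0$, we have $J_i=JG_{z_{i/2}}$, and $\ind_J^{J_i}\tau$ restricts to $X_i$. In either case, $q^{f_i}$ is the ratio of the degrees of the constituents of $X_i$, and is $1$ if $X_i$ is irreducible. So $f_0=dh''$ and $f_1=dh'$.

\emph{Reducibility.} Let $\rho\cong\rho^*$ lie above $\varrho$, and put $I(s)=\rho|\det|^s\rtimes\pi_0$. The Jacquet module of $I(s)$ has constituents $\rho|\det|^{\pm s}\otimes\pi_0$. By \cite[\S\S7--8]{BK}, the $\mathcal H$-module $\Hom_J(\tau,I(s))$ is therefore two-dimensional, and $A_0A_1$ has eigenvalues $\kappa q^{\pm ds}$ on it, with $\kappa$ independent of $s$.

For generic $s$ this module is simple, because $\mathcal H$ has only four characters. Then each $A_i$ has determinant $-q^{f_i}$, so $\kappa^2=q^{f_0+f_1}$. Changing the choice of $\rho$ changes the sign of $\kappa$. Let $\rho_\pm$ be the choice for which $\pm\kappa>0$.

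Each character of $\mathcal H$ comes from a subquotient of some $I(s)$, which is proper because the character is one-dimensional. The character with $A_0A_1\mapsto q^{f_0+f_1}$ gives reducibility for $\rho_+$ at $s=(f_0+f_1)/2d=s_+$. The character with $A_0A_1\mapsto-q^{f_0}$ gives reducibility for $\rho_-$ at $s=|f_0-f_1|/2d=s_-$.
\end{proof}

\section{Compatibility of base change with types}\label{sec:compat}

\subsection{Large residue fields}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Put $V=\Pi^{x+}$ and $\tV=\tPi^{x+}$. Let $T$ be adapted to $x$, and consider the function
$$f=\R_{\tV}-c\,\R_V\circ N$$
on $\tfS(k)$. By Lemmas~\ref{lem:length} and~\ref{lem:twisted}(i), it is a linear combination of at most $B=c_0|W|(\len\Pi+\len\tPi)$ characters. By the Cauchy--Schwarz inequality, $\max|f|^2$ is at most $B$ times the mean of $|f|^2$. So if $f\neq0$, its support makes up a proportion at least $1/B$ of $\tfS(k)$.

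Take $C=1+8c_0|W|(|\Phi|+1)^2$. Then Proposition~\ref{prop:vreg} and Lemma~\ref{lem:proportion} show that the support is smaller than this. Hence $f=0$. Comparing coefficients, we get
\begin{equation}\label{eq:mult}
b(\tilde\chi)=c\sum_{\chi\circ N=\tilde\chi}\langle V,R_\fS\chi\rangle
\end{equation}
for every adapted torus and every character $\tilde\chi$ of $\tfS(k)$.

The sum on the right may involve cancellation, so we must choose $\fS$ and $\tilde\chi$ with care. Let $V_1$ be the sum of the irreducible subrepresentations $\sigma_1$ of $V$ with $\ell(\sigma_1)=\ell(\sigma)$. Its inner product with the regular character is $\dim V_1>0$. So, by \S\ref{sub:finite}, there is a torus $\fS$ with $\sum_\chi\langle V_1,R_\fS\chi\rangle\ne0$.

By Proposition~\ref{prop:lift}, the term indexed by $\chi$ equals $\langle V,R_\fS\chi\rangle$ if $\E(\tfS,\chi\circ N)=\ell(\sigma)$, and is zero otherwise. By \eqref{eq:mult}, there is thus a $\tilde\chi$ with $\E(\tfS,\tilde\chi)=\ell(\sigma)$ and $b(\tilde\chi)\ne0$. Lemma~\ref{lem:twisted}(i) now shows that $\tV$ has a constituent in $\ell(\sigma)$.
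\end{proof}

\subsection{Unramified extensions of large prime degree}

\begin{prop}\label{prop:unram}
Let $E/F$ be unramified of prime degree $r$, where $r\nmid p\,|\fG_x(k)|$. Let $\tPi$ be a Shintani lift of $\Pi$, with $c_0\len\tPi<r$. Then a rational series $\E$ meets $\Pi^{x+}$ if and only if $\ell(\E)$ meets $\tPi^{x+}$.
\end{prop}

\begin{proof}
Here $\tfG_x(k)=\fG_x(k_E)$. Its order is congruent to $|\fG_x(k)|$ modulo $r$, so it is prime to $r$. Put $V=\Pi^{x+}$ and $\tV=\tPi^{x+}$.

Let $H$ be a finite group of order prime to $r$ on which $\theta$ acts. By Sylow's theorem, every element of $H\theta$ is $H$-conjugate to some $g\theta$ with $g\in H^\theta$, and $g$ is unique up to $H^\theta$-conjugacy. The map $H\times H^\theta\to H\theta$, $(y,g)\mapsto yg\theta y\inv$, has fibres of constant size. Passing to the limit, we see that the average over $\tG_x\theta$ of an integrable class function equals its average over $G_x\theta$.

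For $g\in G_x$ we have $Ng=g^r$, and $g\mapsto g^r$ is a measure-preserving bijection of $G_x$. Integrating \eqref{eq:shintani} against class functions inflated from $\tfG_x(k)\theta$ therefore gives
\begin{equation}\label{eq:finite}
\tr(g\theta\mid\tV)=c\tr(g^r\mid V),\qquad g\in\fG_x(k).
\end{equation}

By Glauberman's theorem \cite{Gl}, followed by a Galois conjugation, there is a bijection $\tilde\sigma\mapsto\tilde\sigma^\flat$ from the $\theta$-stable irreducible representations of $\tfG_x(k)$ to the irreducible representations of $\fG_x(k)$. It is characterized by the identity
$$\tr(g\theta\mid\tilde\sigma)=\pm\tr(g^r\mid\tilde\sigma^\flat),\qquad g\in\fG_x(k),$$
for a suitable extension of $\tilde\sigma$ and a constant sign.

As $\len\tV<r$, every constituent of $\tV$ is $\theta$-stable. So $\tV=\bigoplus\tilde\sigma\otimes M_{\tilde\sigma}$, where $\Gamma$ acts on the multiplicity spaces and $0<\dim M_{\tilde\sigma}<r$. A nonempty sum of fewer than $r$ roots of unity of order dividing $r$ is nonzero. Hence $\tr(\theta\mid M_{\tilde\sigma})\ne0$. By \eqref{eq:finite}, the constituents of $V$ are exactly the $\tilde\sigma^\flat$ for $\tilde\sigma$ occurring in $\tV$.

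Next we check that $\tilde\sigma\in\ell(\tilde\sigma^\flat)$; this is also in \cite{Co}, and for good $p$ in \cite{Di}. We have $\widetilde Y^\theta=Y$. So for $g\in\fG_x(k)$ and $t\in\fS(k)$, the fixed point formula used in Lemma~\ref{lem:twisted} gives
$$\widetilde L(g\theta,t\theta)=L(g,t)=L(g^r,t^r).$$
The second equality holds because $L$ is a rational-valued virtual character. Averaging as above yields $\R_{\tilde\sigma}(t)=\pm\R_{\tilde\sigma^\flat}(Nt)$. The $\theta$-invariant characters of $\tfS(k)$ are the $\chi\circ N$, and they are determined by their restrictions to $\fS(k)$. Thus $b(\chi\circ N)=\pm\langle\tilde\sigma^\flat,R_\fS\chi\rangle$. Choose $(\fS,\chi)$ so that this is nonzero, and apply Lemma~\ref{lem:twisted}(i).

It remains to see that $\ell$ is injective on series. In terms of the dual group, $\ell$ is induced by the inclusion $\fG_x^*(k)\subset\fG_x^*(k_E)$. The larger group has order prime to $r$. So if two elements of the smaller group are conjugate in it, then the set of conjugating elements has order prime to $r$ and contains a $\theta$-fixed point.
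\end{proof}

\subsection{Galois extensions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both $\BC$ and $\ell$ compose along a tower, and $\sigma$ is an arbitrary irreducible representation. So we may assume that $E/F$ is cyclic.

Let $r$ be a large prime, let $F'/F$ be unramified of degree $r$, and put $E'=EF'$. Put $\tPi=\BC_{E/F}(\Pi)$ and $\Pi'=\BC_{F'/F}(\Pi)$. By Hypothesis~\ref{hyp}(b), we may define
$$\tPi'=\BC_{E'/F'}(\Pi')=\BC_{E'/E}(\tPi).$$
The lengths of these packets, the ramification index of $E'/F'$, and the constants $c_0$ and $C$ are bounded independently of $r$. So for large $r$, Proposition~\ref{prop:unram} applies to $F'/F$ and to $E'/E$, and the inequality in Theorem~\ref{thm:large} holds for $E'/F'$.

By Proposition~\ref{prop:unram}, $\Pi'^{\,x+}$ meets $\ell_{F'/F}(\sigma)$. In particular, $\Pi'$ has depth zero by Hypothesis~\ref{hyp}(c). By Theorem~\ref{thm:large}, $\tPi'^{\,x+}$ meets
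$$\ell_{E'/F'}\bigl(\ell_{F'/F}(\sigma)\bigr)=\ell_{E'/E}\bigl(\ell_{E/F}(\sigma)\bigr).$$
By Proposition~\ref{prop:unram} for $E'/E$, read in the other direction, $\tPi^{x+}$ meets $\ell_{E/F}(\sigma)$.
\end{proof}

\subsection{Ramified unitary groups}
We use the following results of Schneider and Zink \cite{SZ}. Suppose that $\BC(\pi)$ has depth zero, and let $Q_\pi$ be its parahoric restriction to $\GL_n(k)$. Then $Q_\pi$ contains the representation $\lambda_\pi$. If $\pi$ is tempered, then the constituents of $Q_\pi$ are exactly the $\nu$ with $\nu\trianglerighteq\lambda_\pi$. Note that $\BC(\pi)^{x+}$ is the Harish-Chandra restriction of $Q_\pi$ to $\tfG_x(k)$.

\begin{proof}[Proof of Theorem~\ref{thm:unitary}]
First let $\sigma$ be cuspidal and $x$ in general position, as in \S\ref{sub:quotients}. Any $\pi$ containing $(G_x,\sigma)$ is a subquotient of $\rho_1\times\dots\times\rho_u\rtimes\pi_0$, where $\rho_j$ lies above $\varrho_j$ and $\pi_0$ contains $\sigma'\otimes\sigma''$. Let $o(\varrho)$ be the number of occurrences of $\varrho$ among the $\varrho_j$ and $\varrho_j^\vee$. By Proposition~\ref{prop:sc}, (U1) and (U2), $\BC(\pi)$ has depth zero, and the Young diagram of $\lambda_\pi(\varrho)$ is obtained from that of $\lambda_\sigma(\varrho)$ by adding $o(\varrho)$ boxes.

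For (ii), the branching rule now shows that the restriction of $\lambda_\pi$ to the relevant Levi subgroup contains $\bigotimes_j(\varrho_j\otimes\varrho_j^\vee)\otimes\lambda_\sigma$. Restricting further, we find $\tilde\sigma$ whenever $c^{\lambda_\sigma}_{\mu'\mu''}\ne0$. By \eqref{eq:size}, $|\lambda_\sigma(\varrho)|=|\mu'(\varrho)|+|\mu''(\varrho)|$ for all members of $\ell(\sigma)$. So some member satisfies this condition.

For (iii), let $(o)$ be the function whose value at $\varrho$ is the one-row partition of $o(\varrho)$, and put $\nu_0=\mu'+\mu''+(o)$. By the Littlewood--Richardson rule, $\nu_0$ is the largest $\nu$, in the dominance order, whose restriction contains $\tilde\sigma$. So for tempered $\pi$, the representation $\tilde\sigma$ occurs in $\BC(\pi)^{x+}$ if and only if $\nu_0\trianglerighteq\lambda_\pi$. We always have $\lambda_\sigma+(o)\trianglerighteq\lambda_\pi$. Hence the condition $\mu'+\mu''\trianglerighteq\lambda_\sigma$ is sufficient.

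Conversely, fix $\varrho$ with $\lambda_\sigma(\varrho)$ nonempty. It is self-dual, so $o(\varrho)=2v$ is even. Apply (U4) to $\rho_+$, which carries the largest part of $\lambda_\sigma(\varrho)$. Induce the resulting square-integrable representation together with unitary supercuspidal representations above those $\varrho_j$ that differ from $\varrho$. Let $\pi$ be a constituent. It is tempered, it contains $(G_x,\sigma)$ by \S\ref{sub:parahoric}, and $\lambda_\pi(\varrho)=\lambda_\sigma(\varrho)+(2v)$. If $\tilde\sigma$ occurs in $\BC(\pi)^{x+}$, it follows that $\mu'(\varrho)+\mu''(\varrho)\trianglerighteq\lambda_\sigma(\varrho)$.

For (i), let $x$ and $\sigma$ be arbitrary. Choose a point $y$ in general position, and a cuspidal representation $\sigma_1$ of $\fG_y(k)$, such that $\sigma$ occurs in the Harish-Chandra induction of $\sigma_1$. We may take $y$ so close to $x$ that $\tfG_y$ is a Levi subgroup of $\tfG_x$. Then $\pi$ contains $(G_y,\sigma_1)$. By (ii), $\BC(\pi)^{y+}$ contains some $\tilde\sigma_1\in\ell(\sigma_1)$. So $\BC(\pi)^{x+}$ contains a constituent of the Harish-Chandra induction of $\tilde\sigma_1$, and every such constituent lies in $\ell(\sigma)$.
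\end{proof}

For example, let $n=3$, let $p$ be odd, and let $\sigma$ be a cuspidal representation of $\mathrm{SL}_2(k)$ of degree $(q-1)/2$. For the nontrivial quadratic character $\eta$ of $k^\times$, we have $h'=2$ and $h''=1$, so $\lambda_\sigma(\eta)=(2)$. The series $\ell(\sigma)$ has two members, built from the twists by $\eta$ of the trivial and Steinberg representations of $\GL_2(k)$. Theorem~\ref{thm:unitary} selects the second.

\subsection{Non-Galois extensions}
For a tame extension $K/F$ that is not Galois, base change is still defined by restricting parameters, and $\chi\mapsto\chi\circ N_{K/F}$ still makes sense. However, the two are no longer compatible.

\begin{prop}\label{prop:counter}
Let $q\equiv5\pmod 6$, let $G$ be the unramified group $U(2,1)$, and let $K=F(\varpi^{1/3})$. There is a depth-zero supercuspidal representation $\pi$, containing a pair $(G_x,\sigma)$, such that no member of the base change to $K$ of the $L$-packet of $\pi$ contains a member of $\ell(\sigma)$ at $x$.
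\end{prop}

\begin{proof}
Let $x$ be a non-hyperspecial vertex, so that $\fG_x=U(2)\times U(1)$. As $[K:F]$ is odd, $x$ is a vertex of the same kind over $K$. The cyclic group $U(1)(k)$ has characters $\eta$ and $\omega$ of orders $2$ and $3$. Let $\sigma$ be the cuspidal representation attached to the character $(1,\eta;\omega)$ of the torus $U(1)^2\times U(1)$. The norm from $K$ induces the cubing map on this torus. So $\ell(\sigma)$ is the series of $(1,\eta;1)$, and the factor $U(1)(k)$ acts trivially on each of its members.

Let $F'/F$ be the unramified quadratic extension. By \cite{AL05,LS}, the parameter of $\pi$ restricted to $W_{F'}$ is the sum of the three conjugate-orthogonal characters obtained by base change from $1$, $\eta$ and $\omega$. Such characters are determined by their restrictions to units. Over $K$, they therefore become those obtained from $1$, $\eta$ and $1$.

The lifted packet thus consists of the constituents of the principal series induced from the character $\mathrm{diag}(\alpha,\beta,\bar\alpha\inv)\mapsto\eta(\beta)$. Since $x$ is special, the parahoric restriction of this principal series at $x$ is the Harish-Chandra induction of the same character. On it, the factor $U(1)(k)$ acts by $\eta\neq1$.
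\end{proof}

\end{document}
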